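\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Barrier induced transport in the kicked rotor: subdiffusion at all times and the fastest orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations, a kicked rotor placed in a rectangular potential barrier absorbs energy subdiffusively over finite windows of time. We prove that energy growth in this system is slower than diffusive at all times and along every orbit. For kick strengths $\epsilon\le0.65$, the energy after $n$ kicks is at most a constant times $1+E_0+\epsilon^{3/4}n^{1/2}$. We construct an orbit that attains this bound, up to a constant factor, for $n\le\epsilon^{-7/2}/\ln^4(2/\epsilon)$, and whose energy grows at least as $n^{2/5}$ forever. Almost every orbit is nevertheless recurrent.
\end{abstract}

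\maketitle

The kicked rotor is the standard setting in which to ask how a periodically driven particle absorbs energy \cite{kr}, and it has been realized with cold atoms \cite{moore}. For a smooth kick, the classical answer is governed by the invariant circles of Kolmogorov-Arnold-Moser (KAM) theory. As long as one of them survives, the energy of every orbit is bounded.

A discontinuity puts the system outside KAM theory, and transport can then set in at arbitrarily weak kicks. Kicked particles in wells and barriers have been studied from this point of view, largely numerically \cite{wells}. For the sawtooth map with a small jump $\kappa$, the flux through the broken circles scales as $\kappa^{3/2}$, while simulations and a Markov model give a diffusion coefficient proportional to $\kappa^{5/2}$ \cite{saw}. Rigorous results on energy growth exist for piecewise smooth Fermi-Ulam models \cite{fu}, and an unbounded orbit is known for a discontinuous pinball map at special parameter values \cite{pinball}.

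The closest work is that of Paul, Pal and Santhanam \cite{pps}, who studied the kicked rotor in a rectangular barrier. They observed successive regimes in which the mean energy grows as $n^\mu$ with $\mu<1$, and attributed this to leakage through punctured KAM circles. Their second regime has $\mu\approx0.2$ and ends when the ensemble reaches the resonance at $|p|=2\pi$. The evidence is numerical. It leaves open whether subdiffusion persists through the infinitely many resonances above, whether some orbits accelerate much faster than the mean, and whether any orbit is unbounded. We know of no earlier proof that settles any of these questions.

Here we answer all three. The upper bound rests on cancellations of Denjoy-Koksma type \cite{herman}, worked out in the usual coordinates near a KAM circle \cite{lm}. The lower bound is a quantitative version of Birkhoff's procedure of iterating a curve and keeping its upper envelope \cite{birk}. It is related to the evolution of pseudographs \cite{bernard}, and it uses the slope recursion of converse KAM theory \cite{mp}.

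In the units of Ref.~\cite{pps}, the system is
\begin{equation}
H=\frac{p^2}{2}+V(q)+\epsilon\cos q\sum_n\delta(t-n),\qquad
V(q)=\begin{cases}0,&|q|<w/2,\\ V_0,&w/2<|q|\le\pi,\end{cases}
\end{equation}
with $q$ taken modulo $2\pi$. The height $V_0>0$ and the well width $0<w<2\pi$ are arbitrary. Between kicks $H_0=p^2/2+V$ is conserved, so the particle is reflected or refracted at the edges $q=\pm w/2$. A kick adds $\epsilon\sin q$ to $p$, and $E_n$ is the value of $H_0$ just after the $n$th kick. We exclude the orbits, of zero total area, that sit on an edge at the instant of a kick or reach an edge with energy exactly $V_0$. The letters $C,c$ denote positive constants that depend only on $V_0$ and $w$ and may change from line to line. The same holds for the constants in $O(\cdot)$. We write $\|x\|$ for the distance from $x$ to $2\pi\mathbb Z$, and $L=\ln(2/\epsilon)$.

\begin{theorem}
If $0<\epsilon\le0.65$, then every orbit satisfies
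\begin{equation}
E_n\le C\left(1+E_0+\epsilon^{3/4}n^{1/2}\right)\qquad\text{for all }n\ge0.
\label{upper}
\end{equation}
\end{theorem}

\begin{theorem}
If $0<\epsilon\le1$, then there is an orbit with $E_0\le C$ and
\begin{equation}
E_n\ge c\,\min\left\{\epsilon^{3/4}n^{1/2},\ (\epsilon n/L)^{2/5}\right\}\qquad\text{for all }n\ge0.
\label{lower}
\end{equation}
\end{theorem}

Theorem 1 covers the value $\epsilon=0.25$ used in Ref.~\cite{pps}. It gives $\langle E\rangle_n=O(n^{1/2})$ for every ensemble with finite initial mean energy. The first entry in Eq.~(\ref{lower}) is the smaller one when $n\le\epsilon^{-7/2}L^{-4}$. Throughout this window the fastest orbit therefore has energy of exact order $1+\epsilon^{3/4}n^{1/2}$. The energy at the end of the window is of order $\epsilon^{-1}L^{-2}$, which diverges as $\epsilon\to0$. Hence $(\epsilon^{3/2}n)^{1/2}$ in Eq.~(\ref{upper}) cannot be replaced by any smaller power of $\epsilon^{3/2}n$.

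The mechanism behind Theorem 1 is the following. At momentum $P$ the barrier acts on the standard map as a discontinuous perturbation of size $\kappa=\epsilon/P^2$. Near a typical KAM circle its effects nearly cancel for about $\kappa^{-1/2}$ kicks, during which the rotation frequency changes only by order $\kappa$. To gain unit momentum, an orbit must do this about $1/\kappa$ times. We now turn this picture into a proof.

Consider a particle moving to the right, far above the barrier. Put
\begin{equation}
u=\sqrt{2H_0},\qquad v(q,u)=\sqrt{u^2-2V(q)},\qquad
\frac{2\pi}{\Omega(u)}=\int_0^{2\pi}\frac{dq}{v},\qquad
\theta(q,u)=\Omega\int_0^q\frac{dz}{v(z,u)}.
\end{equation}
The flight between two kicks adds $\Omega$ to $\theta$. For large $u$, the functions $v/u$, $\Omega/u$ and $\theta-q$ are convergent power series in $u^{-2}$. The last of them is $O(u^{-2})$, and is periodic and piecewise linear in $q$. Thus $\theta_q=\Omega/v=1+O(u^{-2})$ and $\theta_u=O(u^{-3})$. Regarded as a function of $v$ at fixed $q$, the frequency satisfies
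\begin{equation}
\partial_v\Omega=\nu(u)/\theta_q,\qquad \nu=\Omega\Omega'/u=1+O(u^{-2}),\qquad \partial_v^2\Omega=O(u^{-3}).
\label{exp}
\end{equation}
In particular, a kick changes $u$ and $\Omega$ by at most $2\epsilon$.

Fix a large $P\in2\pi\mathbb Z$ and let $\kappa=\epsilon/P^2$. With $q_n$ lifted to the real line, set $x_n=\theta(q_n,u_n)-nP$ and $y_n=\Omega(u_n)-P$. A \emph{passage} is an orbit segment that starts with $y\le-1$, ends with $y\ge2\pi+1$, and has $-1<y<2\pi+1$ in between. It lies in the band $-3\le y\le2\pi+3$. We will show that
\begin{equation}
\text{every passage takes at least }c\,\kappa^{-3/2}=c\,\epsilon^{-3/2}P^3\text{ kicks}.
\label{pass}
\end{equation}
This implies Theorem 1. The direction of motion cannot reverse at high energy, and the two directions are equivalent under $(q,p)\to(-q,-p)$. An orbit that climbs from $u_0$ to $u_n$ thus performs a passage for every $P\in4\pi\mathbb Z$ between $u_0+C$ and $u_n-C$, and these passages do not overlap in time. Summing Eq.~(\ref{pass}) gives $n\ge c\,\epsilon^{-3/2}u_n^4$ whenever $u_n\ge2u_0+C$, which is Eq.~(\ref{upper}).

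To prove Eq.~(\ref{pass}), we first compare the motion in the band with the standard map near a frequency $\omega\in(0,2\pi)$. Define $\bar u$ by $\Omega(\bar u)=P+\omega$, and let $\bar q(x)$ be the inverse of $q\mapsto\theta(q,\bar u)$. Put $\tilde x_n=\theta(q_n,\bar u)-nP$ and $\rho_n=P^{-3}(\epsilon+|y_n-\omega|)$. By Eq.~(\ref{exp}), the kick changes $\Omega$ by $\epsilon\nu(\bar u)\,\bar q'\sin\bar q$, evaluated at $\tilde x_{n+1}$, up to an error $O(\epsilon\rho_n)$. Since $\tilde x_{n+1}=x_{n+1}+O(\rho_n)$, we obtain
\begin{align}
x_{n+1}&=x_n+y_n+e_n,\qquad e_n=O(\epsilon P^{-3}),\label{mapx}\\
y_{n+1}&=y_n+\epsilon\sin x_{n+1}+\kappa\,\psi(\tilde x_{n+1})+O(\epsilon\rho_n),\label{mapy}
\end{align}
where
\begin{equation}
\psi(x)=P^2\,\frac{d}{dx}\left[\cos x-\nu(\bar u)\cos\bar q(x)\right].
\end{equation}
The function $\psi$ has zero mean. It has two jumps per period, and $|\psi|+|\psi'|\le C$ between them.

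An invariant circle of the standard map with frequency $\omega$ is described by a function $X$, with $X(\vartheta)-\vartheta$ periodic, that solves
\begin{equation}
X(\vartheta+\omega)-2X(\vartheta)+X(\vartheta-\omega)=\epsilon\sin X(\vartheta).
\label{hull}
\end{equation}
We use two published results. First, for every $|\epsilon|\le0.65$ there is a real analytic solution with $X'>0$ at $\omega_0=\pi(\sqrt5-1)$ \cite{cc}. That theorem is computer assisted; for small $\epsilon$ it is the classical KAM theorem. Second, we use the a posteriori KAM theorem \cite{apost}. Suppose that an analytic embedded circle with nonzero mean twist satisfies the invariance equation of an analytic exact symplectic map, at a Diophantine frequency, up to a sufficiently small error in a complex strip. Then there is an analytic invariant circle with that frequency, whose distance from the first in a narrower strip is at most a constant times the error. The threshold and the constant depend only on the Diophantine constants, the domains, and the bounds on the map, the embedding and the inverse mean twist. In our case the mean twist is the average of the positive function
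\begin{equation}
a(\vartheta)=1/[X'(\vartheta)X'(\vartheta+\omega)].
\end{equation}

Let $\mathcal D$ be the set of $\omega$ with $|\omega-\omega_0|\le\beta$ and $\|k\omega\|\ge k^{-3}$ for all $k\ge1$. Since $\|k\omega_0\|\ge2/k$, the second condition can fail only for $k\ge\beta^{-1/2}$. It removes a measure $O(\beta^{3/2})$, so $|\mathcal D|>0$ for small $\beta$. Use the golden circles as approximate solutions at nearby $(\omega,\epsilon)$. By compactness of $[0,0.65]$, one value of $\beta$ serves for all $\epsilon$. So for every $\omega\in\mathcal D$ there is a solution of Eq.~(\ref{hull}) with $X'\ge c$ and with $X-\vartheta$ bounded by $C$ in a fixed complex strip. Dividing by the small denominators in Eq.~(\ref{hull}) then gives $|X'-1|+|X''|\le C\epsilon$.

The circle is the graph $y=Y(x)$, where $Y(X(\vartheta))=X(\vartheta+\omega)-X(\vartheta)$. Note that $0<Y<2\pi$ and $|Y-\omega|\le C\epsilon$. Define
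\begin{equation}
x_n=X(\vartheta_n),\qquad h_n=y_n-Y(x_n),\qquad J_n=X'(\vartheta_n)h_n .
\end{equation}
Then $\rho_n\le C(\kappa+|h_n|)$ and $\epsilon\rho_n\le C(\kappa^{3/2}+\kappa|h_n|)$. Let $Z$ be the inverse circle map, $Z(X(\vartheta))=X(\vartheta-\omega)$, so that $Y(x)=x-Z(x)+\epsilon\sin x$. Equations (\ref{mapx}) and (\ref{mapy}) become
\begin{align}
x_{n+1}&=X(\vartheta_n+\omega)+h_n+e_n,\nonumber\\
h_{n+1}&=Z(x_{n+1})-Z(x_{n+1}-h_n-e_n)-e_n+\kappa\psi(\tilde x_{n+1})+O(\epsilon\rho_n).
\end{align}
Here $c\le Z'\le C$ and $Z'=1+O(\epsilon)$. The net contribution of $e_n$ to the second line is therefore $O(\epsilon e_n)=O(\kappa^{3/2})$. The mean value theorem gives, throughout the band,
\begin{equation}
J_{n+1}=\Lambda_nJ_n+O(\kappa),\qquad c\le\Lambda_n\le C.
\label{crude}
\end{equation}
Expanding one order further, with $Z'(X(\vartheta+\omega))=X'(\vartheta)/X'(\vartheta+\omega)$ and $\kappa|J|\le\kappa^2+J^2$, we find
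\begin{align}
\vartheta_{n+1}&=\vartheta_n+\omega+a(\vartheta_n)J_n+O(\kappa+J_n^2),\label{nfa}\\
J_{n+1}&=J_n+\kappa\Psi(\tilde\vartheta_{n+1})+O(\kappa^{3/2}+J_n^2).\label{nfb}
\end{align}
In these equations $\tilde\vartheta_{n+1}=X^{-1}(\tilde x_{n+1})=\vartheta_{n+1}+O(\kappa+|J_n|)$ and $\Psi=X'\cdot\psi\circ X$. Like $\psi$, the function $\Psi$ has zero mean and two jumps, with $|\Psi|+|\Psi'|\le C$ between them.

Next we estimate sums of $\Psi$ along the rigid rotation. Given an integer $N$, call $\omega\in\mathcal D$ \emph{good} if
\begin{equation}
\|k\omega\|\ge\eta\,k^{-2/3}N^{-1/3}\quad\text{for }1\le k\le N,\qquad \eta=|\mathcal D|/12 .
\label{good}
\end{equation}
This condition removes a measure at most $6\eta$, so the good frequencies have measure at least $|\mathcal D|/2$. For good $\omega$ and $M\le N$, the points $k\omega$ with $0\le k\le M$ are at least $\eta M^{-2/3}N^{-1/3}$ apart on the circle. Hence $\sum_{k\le M}\|k\omega\|^{-2}\le CM^{4/3}N^{2/3}$. Splitting into dyadic blocks in $k$, and using the Cauchy-Schwarz inequality for the first two sums, gives
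\begin{equation}
\sum_{k\le N}\frac1{k\|k\omega\|}\le CN^{1/2},\qquad
\sum_{k\le N}\frac1{\|k\omega\|}\le CN^{3/2},\qquad
\sum_{k\le N}\frac1{k\|k\omega\|^2}\le CN.
\label{sums}
\end{equation}

Let $\Psi_N$ be the convolution of $\Psi$ with the Jackson kernel. This kernel is a nonnegative trigonometric polynomial of degree at most $N$ and unit integral, bounded by $CN(1+N\|\vartheta\|)^{-4}$. If $|\zeta|\le2/N$, and $\vartheta$ is at distance $d$ from the jumps of $\Psi$, then $|\Psi(\vartheta+\zeta)-\Psi_N(\vartheta)|\le C/N+C(1+Nd)^{-3}$. Any $N$ consecutive points of the rotation are at least $\eta/N$ apart, so
\begin{equation}
\sum_{j=1}^{N}\ \sup_{|\zeta|\le2/N}\left|\Psi(\vartheta+j\omega+\zeta)-\Psi_N(\vartheta+j\omega)\right|\le C .
\label{jack}
\end{equation}
Let $\chi$ be the trigonometric polynomial of zero mean with $\chi(\vartheta)-\chi(\vartheta-\omega)=\Psi_N(\vartheta)$. Its Fourier coefficients are at most $C/(|k|\,\|k\omega\|)$. Therefore, for $m\le N$,
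\begin{equation}
|\chi|\le CN^{1/2},\qquad|\chi'|\le CN^{3/2},\qquad
\Big|\sum_{j=0}^{m-1}(a\chi)(\vartheta+j\omega)\Big|\le CN .
\label{chi}
\end{equation}
The first two bounds follow directly from Eq.~(\ref{sums}). So does the third when $a$ is replaced by its mean $\bar a$. The sums of $a-\bar a$ along the rotation are bounded by $C$, because $a$ is analytic and $\omega\in\mathcal D$. Consecutive values of $\chi$ differ by $|\Psi_N|\le C$. Summation by parts then bounds the remaining term by $CN$.

Now take $N=\lfloor\gamma\kappa^{-1/2}\rfloor$, where $\gamma\le1$ is a small constant fixed below. The constants $C$ in the next two paragraphs do not depend on $\gamma$. We claim that, for each good $\omega$, every passage contains a time $m=m(\omega)$ such that
\begin{equation}
|\vartheta_{m+j}-\vartheta_m-j\omega|\le1/N\qquad\text{for }0\le j\le N .
\label{shadow}
\end{equation}

To find $m$, consider $G_n=J_n-\kappa\chi(\vartheta_n)$. For large $P$ it is negative at the start of the passage and positive at the end. Choose $m$ with $G_{m-1}<0\le G_m$. Then $J_{m-1}\le C\kappa N^{1/2}$ and $J_m\ge-C\kappa N^{1/2}$, and Eq.~(\ref{crude}) shows that both are $O(\kappa N^{1/2})$. Equation (\ref{nfb}) gives $|J_m-J_{m-1}|\le C\kappa$. Equations (\ref{nfa}) and (\ref{chi}) give $|\chi(\vartheta_m)-\chi(\vartheta_{m-1})|\le C+C\kappa N^2\le C$. Hence $0\le G_m\le C\kappa$.

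Relabel $m$ as $0$, and write $\zeta_j=\vartheta_j-\vartheta_0-j\omega$ and $\chi_j=\chi(\vartheta_0+j\omega)$. We prove by induction that
\begin{equation}
|\zeta_j|\le1/N,\qquad|J_j-\kappa\chi_j|\le B\kappa\qquad(0\le j\le N)
\label{ind}
\end{equation}
for a suitable constant $B\ge1$. Suppose that this holds up to some $j<N$. Then $|J_i|\le CB\kappa N^{1/2}$ for $i\le j$, which keeps the orbit in the band when $P$ is large. Also $a(\vartheta_i)J_i=\kappa(a\chi)(\vartheta_0+i\omega)+O(B\kappa)$. Summing Eq.~(\ref{nfa}) and using Eq.~(\ref{chi}) yields
\begin{equation}
|\zeta_{j+1}|\le CB^2\kappa N\le CB^2\gamma^2/N .
\end{equation}
If $B\gamma$ is small enough, this is at most $1/N$, and each $\tilde\vartheta_i$ with $1\le i\le j+1$ lies within $2/N$ of $\vartheta_0+i\omega$. Since $\chi_{j+1}-\chi_0=\sum_{i=1}^{j+1}\Psi_N(\vartheta_0+i\omega)$, summing Eq.~(\ref{nfb}) and using Eq.~(\ref{jack}) yields
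\begin{equation}
|J_{j+1}-\kappa\chi_{j+1}|\le G_0+C\kappa+CN\kappa^{3/2}+CB^2\kappa^2N^2\le C\kappa\,(1+B^2\gamma^2).
\end{equation}
Choose $B$ to be twice this last constant $C$, and then choose $\gamma$ small. This closes the induction and proves Eq.~(\ref{shadow}).

It remains to show that one stretch of orbit cannot serve two well separated frequencies. Let $\omega,\omega'$ be good, put $m'=m(\omega')$, and suppose that $0\le m'-m(\omega)\le N/2$. By Dirichlet's principle there are integers $l$ and $1\le k\le N/2$ with $|k\omega-2\pi l|\le4\pi/N$. Condition (\ref{good}) forces $k\ge cN$. Equation (\ref{shadow}) for $\omega$ gives
\begin{equation}
|x_{m'+k}-x_{m'}-2\pi l|\le C/N .
\end{equation}
The coordinate $x$ does not depend on the frequency. Thus Eq.~(\ref{shadow}) for $\omega'$ gives $|k\omega'-2\pi l|\le C/N$, and so $|\omega-\omega'|\le C/N^2$. The good set has measure at least $c$, so it contains $cN^2$ frequencies whose mutual distances all exceed this bound. Their times $m(\omega)$ lie in the passage and are more than $N/2$ apart. For large $P$ the passage therefore lasts at least $cN^3$ kicks. This proves Eq.~(\ref{pass}) and Theorem 1. The argument uses only that $V$ is a step function, so it also applies to several barriers and to any phase of the kick.

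Theorem 1 controls recurrences as well, by a standard wandering set argument. Let $W_n$ be the set of points in the region $H_0\le\mathcal E$ that do not return to this region within $n$ kicks. The first $n$ images of $W_n$ are disjoint and have equal areas. By Eq.~(\ref{upper}) they lie in a region of area at most $C(1+\mathcal E^{1/2}+n^{1/4})$. For fixed $\mathcal E$, the area of $W_n$ therefore decays at least as fast as $n^{-3/4}$. Almost every orbit returns infinitely often, and the escaping orbit of Theorem 2 is exceptional.

We turn to the construction of that orbit. We follow a whole curve of initial conditions and, after each flight, keep only the fastest particle arriving at each position. Each kick cuts the curve at the two edges. The twist turns each cut into an overhang, and discarding the underside of an overhang increases the area below the curve.

We work in the coordinates $(q,u)$, with $p>0$ and with $u\ge u_*$ for a large constant $u_*$. A flight takes $q$ to the point $Q(q,u)$ defined by $\int_q^Qdz/v=1$. Differentiating,
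\begin{equation}
\frac{u\,dQ}{v(Q,u)}=\frac{u\,dq}{v(q,u)}+T\,du,\qquad T=u^2\int_q^Q\frac{dz}{v^3}\ge1 .
\label{flight}
\end{equation}
Both $Q_q$ and $Q_u$ are $1+O(u^{-2})$, and we may assume that they lie in $[1/2,2]$. A kick takes $u$ to $K(q,u)$, where
\begin{equation}
K^2=u^2+2\epsilon\,v(q,u)\sin q+\epsilon^2\sin^2q,\qquad K_u=1+O(\epsilon u^{-3}).
\end{equation}
As $q$ increases through $w/2$, the speed $v$ drops and $\sin q>0$. As $q$ increases through $-w/2$, the speed rises and $\sin q<0$. So at \emph{both} edges $K$ jumps downward, by
\begin{equation}
\epsilon V_0\sin(w/2)\,u^{-2}\left[1+O(1/u)\right].
\label{jump}
\end{equation}

A \emph{profile} is a periodic function $u=g(q)\ge u_*$ that is continuous from the left, is analytic except at finitely many points per period, and has only downward jumps. Its \emph{level} $U$ is the value of $u$ on the free orbit that encloses the same area, $\int v(q,U)\,dq=\int v(q,g(q))\,dq$. Let $\Sigma$ be the sum of its squared jumps over a period. We start from a constant profile $g_0$, which exceeds $u_*$ by a large constant. Given $g_n$, define
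\begin{equation}
f(q)=Q(q,g_n(q)),\qquad f^*(q)=\sup_{z\le q}f(z),\qquad \xi(q')=\min\{q:f(q)\ge q'\}.
\end{equation}
Since $f$ has no upward jumps, $f^*$ is continuous and $f(\xi(q'))=q'$. The function $\xi$ is strictly increasing and continuous from the left. The value of $u$ on a flight is a continuous function of its two ends, and it decreases as the starting point moves right. Hence $g^-(q')=g_n(\xi(q'))$ is again a profile. It has finitely many analytic pieces because all the operations are subanalytic, and a subanalytic function on a compact interval is analytic off a finite set \cite{bm}.

The next profile is $g_{n+1}(q)=K(q,g^-(q))$, with one modification that keeps orbits off the edges. For each edge $q_e$, we replace its values on $(q_e-\ell_{n+1},q_e+\ell_{n+1}]$ by its value at the right endpoint. This moves the downward jump slightly to the left. For small $\ell_{n+1}>0$, the new flat piece lands behind the point at its left end, so the next $\xi$ never selects it. The changes in $U$ and $\Sigma$ tend to zero with $\ell_{n+1}$, which we take small enough for them to be absorbed in the estimates below. Every point of $g_n$ outside the flat pieces is then the endpoint of a true orbit $(q_j,u_j)$, with $u_j=g_j(q_j)$ and $q_j=\xi(q_{j+1})$. The estimates below show that the level $U_n$ increases from $n=1$ on, and that the oscillation of $g_n$ stays bounded. By induction, all profiles stay above $u_*$.

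We first bound the slopes of the profiles from above. The flat pieces have slope zero. For all but finitely many of the other points of $g_n$, the backward orbit meets only analytic pieces, on which $f'>0$. Along such an orbit put $\sigma_j=(v/u)\,g_j'(q_j)$. By Eq.~(\ref{flight}), $1+T\sigma_j>0$ for $j<n$. Hence $\sigma_j>-1$, and the slope after the flight is
\begin{equation}
\sigma^-=\frac{\sigma_j}{1+T\sigma_j}\le\frac{\sigma_j}{1+\sigma_j}<1 .
\label{slopef}
\end{equation}
The kick adds $\epsilon\cos q$ to the slope $dp/dq=(u/v)^2\sigma$ of the curve. It follows that
\begin{equation}
\sigma_{j+1}=K_u^2\,\sigma^-+\left[1+O(u^{-2})\right]\epsilon\cos q_{j+1}.
\label{slopek}
\end{equation}
We may assume that $\sigma_n>0$. Then every $\sigma_{j+1}$ exceeds $-1$, so every $\sigma^-$ lies in $[-3,1]$, and
\begin{equation}
\sigma_{j+1}\le\frac{\sigma_j}{1+\sigma_j}+\epsilon\cos q_{j+1}+C\epsilon\,u_{j+1}^{-2}.
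\label{ric}
\end{equation}
For $\sigma>-1$ and all real $\alpha,\alpha'$, completing the square gives $\alpha'^2\sigma/(1+\sigma)\le\alpha^2\sigma+(\alpha'-\alpha)^2$. Let $t\le2/\epsilon$ be a positive integer and put $\alpha_j=1-(n-j)/t$. Multiply Eq.~(\ref{ric}) by $\alpha_{j+1}^2$ and sum from $j_0=\max(0,n-t)$. The initial term vanishes, because either $\alpha_{j_0}=0$ or $\sigma_{j_0}=0$. Since $u$ changes by at most $4$ over these steps,
\begin{equation}
\sigma_n\le\frac1t+\epsilon\sum_{j_0<j\le n}\alpha_j^2\cos q_j+\frac{Ct\epsilon}{u_n^2}.
\label{test}
\end{equation}

The choice $t=\lceil\epsilon^{-1/2}\rceil$ gives $g_n'\le C\sqrt\epsilon$. A periodic function with this slope bound and only downward jumps has total variation at most $C\sqrt\epsilon$. Also $\sup g_{n+1}\le\sup g_n+2\epsilon$. Therefore
\begin{equation}
|g_n-U_n|\le C\sqrt\epsilon,\qquad\Sigma_n\le C\epsilon,\qquad U_{n+1}-U_n\le C\sqrt\epsilon .
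\label{osc}
\end{equation}

Away from the main resonances the cosine sum cancels. Suppose that $r=\|\Omega(u_n)\|\ge8\sqrt\epsilon$, and take $t=\lceil\min\{u_n/\sqrt\epsilon,\ r/(8\epsilon)\}\rceil$, so that $t\le r/(4\epsilon)$. Let $\theta_j=\theta(q_j,u_j)$. Over the last $t$ steps, the increments $d_j=\theta_{j+1}-\theta_j=\Omega(u_j)+O(\epsilon u_j^{-3})$ satisfy $\|d_j\|\ge r/4$ and $|d_{j+1}-d_j|\le C\epsilon$. Write $e^{i\theta_j}=(e^{i\theta_{j+1}}-e^{i\theta_j})/(e^{id_j}-1)$ and sum by parts. Every partial sum of $e^{i\theta_j}$ is then at most $C/r+Ct\epsilon/r^2\le C/r$. The weights $\alpha_j^2$ are monotone, and $\cos q_j=\cos\theta_j+O(u_j^{-2})$. So Eq.~(\ref{test}) gives $\sigma_n\le C(\sqrt\epsilon/u_n+\epsilon/r)$. Combining the two slope bounds with Eq.~(\ref{osc}), we obtain
\begin{equation}
g_n'\le s_n=s(U_n),\qquad s(U)=C\left[\frac{\sqrt\epsilon}{U}+\frac{\epsilon}{\|\Omega(U)\|+\sqrt\epsilon}\right].
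\label{slope}
\end{equation}

Next we show that jumps raise the level. Define $g^*\ge g_n$ by $Q(q,g^*(q))=f^*(q)$. With $Q=Q(q,u)$,
\begin{equation}
u\le g^*(q)\iff Q\le f^*(q)\iff\xi(Q)\le q\iff u\le g^-(Q).
\end{equation}
So the flight maps the region between $u_*$ and $g^*$ onto the region between $u_*$ and $g^-$. The flight preserves the area $dq\,dp$. The kick changes the area under a graph by $\int\epsilon\sin q\,dq=0$. The area gained in one step is therefore
\begin{equation}
\int_0^{2\pi}\left[v(q,g^*)-v(q,g_n)\right]dq\ge\frac12\int_0^{2\pi}D\,dq,\qquad D=f^*-f\ge0 .
\label{area}
\end{equation}
Between jumps, $D'\ge-(2+2s_n)$. At a jump of $g_n$ of size $\Delta_i$, the function $D$ jumps upward by at least $\Delta_i/2$. The total change of $D^2/2$ over a period is zero, so $(2+2s_n)\int D\,dq\ge\Sigma_n/8$. For $n\ge1$ we have $\Sigma_n>0$, and we conclude that
\begin{equation}
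U_{n+1}-U_n\ge c\,\Sigma_n .
\label{gain}
\end{equation}

Jumps also decay slowly. Suppose that $\xi$ jumps from $z$ to $z'$. These two points of the profile land at the same place, and $g^-$ jumps there by $\Delta=g_n(z)-g_n(z')$. The bounds on $Q_q$ and $Q_u$ give $z'-z\le4\Delta$. The jumps $\Delta_i$ of $g_n$ in $[z,z')$ therefore satisfy
\begin{equation}
\sum_i\Delta_i\le\Delta+s_n(z'-z)\le(1+4s_n)\Delta .
\end{equation}
Every jump of $g_n$ lies in such an interval, because the points immediately to its right are not selected by $\xi$. Hence the squared jumps of $g^-$ add up to at least $\Sigma_n/(1+4s_n)^2$. The kick multiplies each jump by $1+O(\epsilon U_n^{-3})$, and it adds the jumps (\ref{jump}), which have the same sign. Thus
\begin{equation}
\Sigma_{n+1}\ge(1-Cs_n)\,\Sigma_n+c\,\epsilon^2U_n^{-4}.
\label{persist}
\end{equation}

Now let $P\le U_n<2P$ for $m$ consecutive times $n\ge1$. Sum Eq.~(\ref{persist}) over these times, and use Eqs.~(\ref{osc}) and (\ref{gain}). By Eq.~(\ref{osc}), $s(U)$ changes only by a bounded factor between $U_n$ and $U_{n+1}$. We get
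\begin{equation}
\frac{c\,m\,\epsilon^2}{P^4}\le C\epsilon+C\sum_ns_n\,(U_{n+1}-U_n)\le C\epsilon+C\int_P^{3P}s(U)\,dU\le C\left(\sqrt\epsilon+\epsilon LP\right).
\end{equation}
Adding the contributions of the dyadic ranges below $U_n$ gives
\begin{equation}
n\le C\,\epsilon^{-3/2}\,U_n^4\left(1+\sqrt\epsilon\,L\,U_n\right).
\label{time}
\end{equation}

Finally, consider the points of the initial curve whose orbits, for $1\le j\le n$, are at least $\ell_j$ from the edges at the $j$th kick and satisfy $\inf g_j\le u_j\le\sup g_j$. This set is nonempty by construction. It is compact, because the dynamics is continuous on it, and it decreases with $n$. A point that belongs to all these sets has an orbit with $|u_n-U_n|\le C$ for every $n$. Equation (\ref{time}) then gives Eq.~(\ref{lower}), which proves Theorem 2.

Some restriction on $\epsilon$ is necessary in Theorem 1. For fixed $\epsilon>2$, run the same construction with constants that may depend on $\epsilon$. Equations (\ref{slopef}) and (\ref{slopek}) bound the slopes, and for $n\ge1$ they give $f'\le2+\epsilon\cos q+O(u^{-2})$ near $q=\pi$. This is negative on a fixed interval, so the area (\ref{area}) is bounded below by a constant. The result is a ballistic orbit, with $E_n\ge cn^2$.

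Three questions remain open. At fixed $\epsilon\le0.65$ and $n\to\infty$, the growth exponent of the fastest orbit is determined only to lie between $2/5$ and $1/2$. For the mean energy we have only the upper bound, and our constants are not explicit, so the finite-time exponents fitted in Ref.~\cite{pps} are not derived here. If the sawtooth law $\kappa^{5/2}$ \cite{saw} applies with $\kappa\propto u^{-2}$, it suggests $\langle E\rangle_n\propto n^{2/7}$ at late times, but this is a conjecture. Lastly, we prove nothing about the quantum dynamics. If one accepts the heuristic break time $\hbar_s^{-2/(2-\mu)}$ of Ref.~\cite{pps}, with $\hbar_s$ the scaled Planck constant, then $\mu\le1/2$ limits its asymptotic exponent to $4/3$, against $2$ for normal diffusion.

To summarize, for $0<\epsilon\le0.65$ a rectangular barrier lets the kicked rotor reach arbitrarily high energy, but only subdiffusively. The remnants of the KAM circles hold every orbit below a multiple of $1+E_0+\epsilon^{3/4}n^{1/2}$ at all times. For weak kicks, the fastest orbit follows this law up to energies of order $\epsilon^{-1}L^{-2}$, and afterwards it keeps growing at least as $n^{2/5}$.

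\end{document}
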